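\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathfrak M}
\newcommand{\xx}{\mathbf x}
\newcommand{\Bad}{\mathbf{Bad}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Gallagher's theorem and bounded partial quotients]{The Hausdorff measure version of Gallagher's theorem for numbers with bounded partial quotients}
\author{Claude}
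\date{Autonomous unpublished manuscript}

\begin{abstract}
A counterexample to Littlewood's conjecture must have badly approximable coordinates. We determine the Hausdorff measure of the multiplicatively $\psi$-approximable points among such points. Let $F$ be the set of continued fractions with partial quotients at most $M$, where $M\ge 900d$, and let $\delta$ be its dimension. We prove a zero--full law on $F^d$ for every $d\ge2$. It gives the dimension $d\delta-(\tau-1)/2$ for $\psi(q)=q^{-\tau}$ throughout the range $1<\tau<d$, beyond which the set is empty. The logarithmic factor that Hussain and Simmons removed from the law on $\R^d$ is present here, with an exponent that is a step function of the dimension. The proof rests on a count of rational points near $F^d$ that is sharp at all scales.
\end{abstract}

\maketitle

\section{Introduction and Statement of results}

By an \emph{approximating function} we mean a non-increasing $\psi:\N\to[0,\infty)$ that tends to zero. For $d\ge2$, let $\WW^d_\psi$ consist of those $\xx\in[0,1]^d$ for which
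\[
\|qx_1\|\cdots\|qx_d\|<\psi(q)
\]
has infinitely many solutions $q\in\N$, where $\|\cdot\|$ is the distance to $\Z$. We write $\WW^d_\tau$ when $\psi(q)=q^{-\tau}$. Littlewood's conjecture asserts that $\WW^2_\psi=[0,1]^2$ for $\psi(q)=\epsilon/q$ and every $\epsilon>0$. Its exceptional set has Hausdorff dimension zero \cite{EKL}.

Gallagher \cite{Ga} showed that $\WW^d_\psi$ has zero or full Lebesgue measure according as $\sum\psi(q)\log^{d-1}q$ converges or diverges. The Lebesgue theory has since been extended to inhomogeneous approximation and to non-monotonic functions \cite{CT,HR,TZ}. For the Hausdorff measures $\HH^s$, Beresnevich and Velani \cite{BV} found convergence and divergence criteria that differed by a factor $\log^{d-2}q$. The factor turned out to be superfluous \cite{HS}.

\begin{theorem}[Hussain--Simmons 2018]\label{thmHS}
If $\psi$ is an approximating function and $d-1<s<d$, then $\HH^s(\WW^d_\psi)$ is zero or infinite according as $\sum q^{d-s}\psi(q)^{s-d+1}$ converges or diverges.
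\end{theorem}

The infinite measure here comes entirely from points with a single well approximable coordinate, and for these Littlewood's conjecture is trivial. The conjecture is really about $\Bad^d$, where $\Bad$ is the set of numbers with bounded partial quotients. On $\Bad^d$ each factor $\|qx_i\|$ is at least a constant times $1/q$. The product can therefore be much smaller than $1/q$ only if several coordinates cooperate, and $\WW^d_\tau\cap\Bad^d$ is empty for $\tau>d$. The closest earlier results on this intersection are the following, from \cite{PV} and \cite{AB}.

\begin{theorem}[Pollington--Velani 2000]
Let $\alpha\in\Bad$. The $\beta\in\Bad$ for which $\|q\alpha\|\|q\beta\|\le 1/(q\log q)$ infinitely often form a set of dimension one.
\end{theorem}

\begin{theorem}[Adamczewski--Bugeaud 2006]
Let $\alpha\in\Bad$ and $\tau<2$. There are uncountably many $\beta\in\Bad$ for which $\|q\alpha\|\|q\beta\|\le q^{-\tau}$ infinitely often.
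\end{theorem}

The set $\Bad^d\cap[0,1]^d$ is the increasing union of the powers $F_M^d$ of the Cantor sets
\[
F=F_M=\{[0;a_1,a_2,\ldots]:1\le a_n\le M\text{ for all }n\}.
\]
Measuring $\WW^d_\psi\cap F^d$ is thus a case of Mahler's problem of rational approximation on fractals. For self-similar sets, exact dimension formulae are known near the Dirichlet exponent, while the full range of exponents is the subject of conjectures; see \cite{BD,HL1,HL2}. We treat the full range on $F^d$.

Put $\delta=\dim_\HH F$. Throughout the paper we assume that
\begin{equation}\label{delta}
\delta\ge 1-\frac1{150d}.
\end{equation}
Jarn\'ik \cite{Ja} proved that $\delta\ge1-4/(M\log2)$ for $M>8$, so \eqref{delta} holds whenever $M\ge900d$. A \emph{dimension function} is a continuous increasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. We require that, for some $s$,
\begin{itemize}
\item[(I)] for each $\eta>0$ there is $C>0$ such that
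\[
C^{-1}(y/x)^{s-\eta}\le f(y)/f(x)\le C(y/x)^{s+\eta}\qquad(0<x\le y\le1);
\]
\item[(II)] $d\delta-\frac{d-1}2<s<d\delta$, and $s/\delta$ is not an integer.
\end{itemize}
Condition (I) holds if $f(r)=r^s|\log r|^a$ for small $r$. The last clause of (II) is vacuous for $d=2$ and excludes finitely many values of $s$ otherwise.

\begin{theorem}\label{main}
Let $\psi$ be an approximating function, let $f$ satisfy \textup{(I)} and \textup{(II)}, and put $k=\lfloor s/\delta\rfloor$. Then
\[
\HH^f(\WW^d_\psi\cap F^d)=
\begin{cases}
0&\text{if }\ \sum\limits_{q=2}^\infty q^{2d\delta}f(q^{-2})\,\psi(q)\log^{k-1}q<\infty,\\[3ex]
\infty&\text{if }\ \sum\limits_{q=2}^\infty q^{2d\delta}f(q^{-2})\,\psi(q)\log^{k-1}q=\infty.
\end{cases}
\end{equation*}
\end{theorem}

Taking $f(r)=r^s$, and then letting $M\to\infty$, gives the dimension.

\begin{corollary}
For every $\tau\in(1,d)$,
\[
\dim_\HH(\WW^d_\tau\cap F^d)=d\delta-\frac{\tau-1}2,
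\qquad
\dim_\HH(\WW^d_\tau\cap\Bad^d)=d-\frac{\tau-1}2.
\]
\end{corollary}

Two features distinguish Theorem \ref{main} from Theorem \ref{thmHS}.
\begin{itemize}
\item The series is linear in $\psi$, as Gallagher's is. The codimension is $(\tau-1)/2$, whereas in $\R^d$ it is $(\tau-1)/(\tau+1)$.
\item The logarithm survives. For $(d-1)\delta<s<d\delta$ it is exactly the factor $\log^{d-2}q$ of \cite{BV}. One power is lost each time $s$ falls past a multiple of $\delta$.
\end{itemize}

\textbf{Note:} The main input is a variance estimate, Lemma \ref{var}. At the finest scales it concerns the denominators in Zaremba's conjecture. We prove it by the circle method with a factorisation of continued fraction matrices, an approach due to Bourgain and Kontorovich \cite{BK} and made elementary by Frolenkov and Kan \cite{FK,Ka}. The last step of the divergence proof is a standard Cantor construction, in the spirit of the mass transference principle \cite{MTP} and its version for Hausdorff content \cite{He}.

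\section{Proofs}

Recall that $\HH^f(E)$ is the limit as $r\to0$ of the infimum of $\sum f(\diam B_i)$ over countable covers of $E$ by sets of diameter at most $r$. We call this sum the \emph{cost} of the cover. We use the maximum norm and write $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, and $q\sim Q$ for $Q\le q<2Q$. A \emph{dyadic} number is an integer power of $2$. The constants in $\ll$ and $\asymp$ may depend on $d$, $M$, $f$, on fixed smooth functions and on a fixed small $\eta>0$. Other dependence is shown by subscripts. Put
\[
\kappa=d\delta-s,\qquad j=d-k,\qquad W_Q=Q^{2d\delta}f(Q^{-2})=Q^{2\kappa+o(1)}.
\]
By (II), both $j$ and $k$ are positive.

To a word $a_1\ldots a_n$ in $\{1,\ldots,M\}$, possibly empty, attach the matrix of convergents $g=\left(\begin{smallmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{smallmatrix}\right)$. It acts by $g(y)=[0;a_1,\ldots,a_n+y]$, and $g(F)$ is called a \emph{cylinder}. At most two such matrices share a bottom row, since $q_{n-1}/q_n=[0;a_n,\ldots,a_1]$. For $V\ge1$, let $\GG(V)$ be the set of $g$ whose words reach $q_n\ge V$ for the first time at their end. The corresponding cylinders partition $F$, and their diameters are $\asymp V^{-2}$ and at most $V^{-2}$.

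Let $\mu$ be $\HH^\delta|_F$, normalised to have mass one. It is standard \cite[Chapter 5]{Fa} that $\mu(B(x,r))\asymp r^\delta$ for $x\in F$ and $r\le1$. Also $\mu(g(E))=\int_E|g'|^\delta\,d\mu$ for $E\subset F$. Hence the same regularity holds uniformly inside each cylinder, for radii up to its diameter.

For $x\in F$ and $q\ne0$ we have $|qx-p|\gg1/|q|$. The numbers $qx-p$ with $|q|\le Q$ are therefore $\gg1/Q$ apart, so
\begin{equation}\label{count}
\#\{(p,q)\in\Z^2:|q|\le Q,\ |qx-p|\le\rho\}\ll1+Q\rho\qquad(x\in F,\ Q\ge1).
\end{equation}
For a cylinder $J$ define
\[
w_J(q,\rho)=\frac{\mu\{x\in J:\|qx\|\le\rho\}}{\rho\,\mu(J)},\qquad w=w_F.
\]
If $q\diam J\gg1$, then
\begin{equation}\label{smooth}
w_J(q,\rho)\ll(\rho'/\rho)^{1-\delta}w_J(q,\rho')\qquad(0<\rho\le\rho'\le1).
\end{equation}
Indeed, we may suppose $\rho\le\rho'/2$. If $B(p/q,\rho/q)$ meets $J$, it has mass $\ll(\rho/q)^\delta$, while $J\cap B(p/q,\rho'/q)$ has mass $\gg(\rho'/q)^\delta$. In particular $\mu\{x\in J:\|qx\|\le\rho\}\ll\rho^\delta\mu(J)$.

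\subsection{Proof of Theorem \ref{main}: the convergence case}

For an even function $\phi\in C_c^\infty(\R)$ put $\Phi_\rho(y)=\sum_{p\in\Z}\phi((y-p)/\rho)$. The following lemma is used in both halves of the theorem.

\begin{lemma}\label{var}
Uniformly for cylinders $J$, $Q\ge1$ and $1/Q\le\rho\le1$,
\[
\sum_{q\sim Q}\Big|\int_J\Phi_\rho(qx)\,d\mu(x)-\rho\,\mu(J)\int_\R\phi\Big|^2\ll Q\rho^2(Q\rho)^{-1/5}.
\]
\end{lemma}

Choosing $\phi\ge1_{[-1,1]}$, we obtain a constant $C_0$ such that
\begin{equation}\label{tail}
\#\{q\sim Q:w_J(q,\rho)>C_0\}\ll Q\,\mu(J)^{-2}(Q\rho)^{-1/5}.
\end{equation}
Let $\lambda\ge1$ and apply \eqref{smooth} with $\rho'=\min(1,\lambda\rho)$. Since $w(q,1)=1$, it follows from \eqref{tail} that $w(q,\rho)\ll\lambda^{1-\delta}$ for all but $O(Q\lambda^{-1/5})$ integers $q\sim Q$. As $2d(1-\delta)<1/5$, summing over dyadic $\lambda$ gives
\begin{equation}\label{moment}
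\sum_{q\sim Q}w(q,\rho)^{2d}\ll Q\qquad(\rho\ge1/Q).
\end{equation}

\begin{proof}[Proof of the convergence case, assuming Lemma \ref{var}]
Let $Q\ge2$ be dyadic. Suppose that $\xx\in F^d$ and $\prod\|qx_i\|<\psi(q)$ for some $q\sim Q$. Since $\|qx_i\|\gg1/Q$, there are dyadic $\rho_i\in[1/Q,1]$ with
\begin{equation}\label{box}
\|qx_i\|\le\rho_i\quad(1\le i\le d),\qquad\rho_1\cdots\rho_d\ll\psi(Q).
\end{equation}
By symmetry we may assume $\rho_1\le\cdots\le\rho_d$.

For $\ell\le\rho/Q$, a maximal $\ell$-separated subset of $\{x\in F:\|qx\|\le\rho\}$ has $\ll\rho\,w(q,2\rho)\ell^{-\delta}$ elements. Use this in the $i$th coordinate with $\ell_i=\min(\rho_i,\rho_j)/Q$, and sum over $q\sim Q$ by H\"older's inequality and \eqref{moment}. The points belonging to a given tuple $(\rho_i)$ are then covered by $\ll Q\prod_i\rho_i\ell_i^{-\delta}$ balls of radius $\rho_j/Q$. By (I), the cost is
\begin{equation}\label{cost}
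\ll W_Q\,Q\rho_1\cdots\rho_d\;(Q\rho_j)^{s+\eta-(k+1)\delta}\prod_{i<j}(Q\rho_i)^{-\delta}.
\end{equation}
Take $\eta<(k+1)\delta-s$. Summing over $\rho_d$ subject to \eqref{box} replaces $\rho_1\cdots\rho_d$ by $O(\psi(Q))$. There are $O(\log^{k-1}Q)$ choices of $\rho_{j+1},\ldots,\rho_{d-1}$, and the sums over $\rho_1,\ldots,\rho_j$ are convergent geometric series. The total cost for $Q$ is thus $\ll QW_Q\psi(Q)\log^{k-1}Q$.

Since $\psi$ is monotonic, this is summable over dyadic $Q$. Every tail of the resulting collection covers $\WW^d_\psi\cap F^d$, so this set is $\HH^f$-null.
\end{proof}

\begin{remark}
Formula \eqref{cost} explains the exponent of the logarithm. The dominant boxes have $j$ of the numbers $\rho_i$ at the smallest possible size $1/Q$. The other $k$ are constrained only through their product, which leaves $k-1$ free parameters.
\end{remark}

\subsection{Proof of Lemma \ref{var}}

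In this subsection we write
\[
Y=Q\rho,\qquad H=Q/\rho,
\]
\[
\MM(L)=\MM_Q(L)=\{\theta\in\T:\|r\theta\|\le L/Q\text{ for some integer }1\le r\le L\}.
\]
We use the large sieve in the following form. If $\sigma$ is a finite complex measure on $\T^n$, $n\le2$, and $V\ge1$, then
\begin{equation}\label{LS}
\sum_{v\in\Z^n,\ |v|\le CV}|\widehat\sigma(v)|^2\ll_C V^n(|\sigma|\times|\sigma|)\{(\xi,\xi'):\|\xi-\xi'\|\le1/V\}.
\end{equation}
To see this, insert a non-negative majorant whose Fourier transform is supported in $B(0,1/V)$, expand the square and apply Poisson summation.

Fix $\omega\in C_c^\infty((\frac12,3))$ equal to $1$ on $[1,2]$, and put
\[
S^*_{Q,\rho}(\theta)=\sum_{\gcd(p,q)=1}\omega(q/Q)\,e(q\theta)\int_J\phi\Big(\frac{qx-p}\rho\Big)\,d\mu(x).
\]
This sum vanishes unless $Y\gg1$.

\begin{lemma}\label{minor}
Suppose that $H$ is large, $Y\le H^{1/6}$ and $0<L\le H^{1/6}$. Then
\[
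\int_{\T\setminus\MM(L)}|S^*_{Q,\rho}|^2\ll Q\rho^2\max(1,L)^{-4/5}.
\]
\end{lemma}

\begin{proof}
We may assume $Y\gg1$. Write $S^*=S^*_{Q,\rho}$.

\emph{Step 1: a bilinear estimate.} Let $1\le V\le H^{1/2}$ and $U=Q/V$, so that $U^2\ge Y$. Substitute $x=g(y)$ and $(p,q)^{\mathsf T}=gu$, where $g\in\GG(V)$, $y\in F$ and $u\in\Z^2$ is primitive. Let $v$ be the bottom row of $g$ and $t=v_1y+v_2\asymp V$. Then $|g'(y)|=t^{-2}$ and
\begin{equation}\label{subst}
qx-p=\pm\frac{u_2y-u_1}t,\qquad q=v\cdot u=tu_2-v_1(u_2y-u_1).
\end{equation}
So, for a suitable constant $C$, a pair $(u,y)$ contributes only if
\begin{equation}\label{range}
C^{-1}U\le|u|\le CU,\qquad|u_2y-u_1|\le CY/U.
\end{equation}
From now on $u,u'$ range over primitive vectors satisfying the first condition. Let $b(u)$ be the $\mu$-measure of the set of $y$ satisfying the second. This set lies in an interval of length $O(Y/U^2)$. Together with \eqref{count}, this gives
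\begin{equation}\label{b}
b(u)\ll(Y/U^2)^\delta,\qquad\sum_ub(u)\ll Y.
\end{equation}

We now separate the variables. The cylinder $J$ is either a union of cylinders $g(F)$ with $g\in\GG(V)$, or is contained in one of them. Hence $1_J(g(y))$ is an indicator function of $g$ times an indicator function of $y$. For $(u,y)$ as in \eqref{range}, the weight
\[
(t/V)^{-2\delta}\,\omega(v\cdot u/Q)\,\phi\big((u_2y-u_1)/(\rho t)\big)
\]
is a smooth function of $v/V$ on a fixed neighbourhood of $[0,M+1]\times[1,M+1]$, with uniformly bounded derivatives. Multiplying by a cutoff and expanding in a Fourier series, we obtain
\[
S^*(\theta)=\sum_{m\in\Z^2}\ \sum_{|v|\ll V}a_m(v)\sum_ub_m(u)\,e(\theta\,v\cdot u),
\]
where $|b_m(u)|\ll(1+|m|)^{-3}b(u)$ and $\sum_v|a_m(v)|^2\ll V^{-4\delta}\#\GG(V)\ll V^{-2\delta}$.

Let $Z\subset\T$ be measurable. We say that $(\theta,u)$ and $(\theta',u')$ \emph{collide} if $\|\theta u-\theta'u'\|\le1/V$ in $\T^2$, and we put
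\[
\Lambda=\sup_{\theta\in Z,\;u}\ \sum_{u'}b(u')\,\big|\{\theta'\in Z:(\theta',u')\text{ collides with }(\theta,u)\}\big|.
\]
Integrate the $m$th term against a unit vector $h\in L^2(Z)$ and use the Cauchy--Schwarz inequality in $v$. Apply \eqref{LS} to the image of $b_m(u)h(\theta)\,d\theta$ under $(\theta,u)\mapsto\theta u$. Using $2|h(\theta)h(\theta')|\le|h(\theta)|^2+|h(\theta')|^2$ and \eqref{b}, and summing over $m$, we get
\begin{equation}\label{bil}
\int_Z|S^*|^2\ll V^{2-2\delta}Y\Lambda.
\end{equation}

\emph{Step 2: intermediate arcs.} Let $C_1$ be a large constant and $L_1=(H/2C_1^2)^{1/5}$. For $1\le R\le L_1$ take $Z=\MM(2R)\setminus\MM(R)$ and $V=C_1R^2$. Then $U^2=YH/V^2\ge2RY$. Each $\theta\in Z$ can be written as $a/r+\zeta$ with $\gcd(a,r)=1$ and
\[
R<rD\le2R,\qquad\text{where }D=\max(1,Q|\zeta|).
\]
Suppose that $(\theta,u)$ collides with $(\theta',u')$, and write $\theta'=a'/r'+\zeta'$ in the same way. Since $|\zeta u|\ll R/(rV)$ and $|\zeta'u'|\ll R/(r'V)$, we have
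\[
rr'\,\|au/r-a'u'/r'\|\ll R^2/V=1/C_1.
\]
Hence $au/r=a'u'/r'$ in $\T^2$. As $u$ and $u'$ are primitive, it follows that $r'=r$, that $u'$ determines $a'$ modulo $r$, and that $r$ divides $\det(u,u')$. It also follows that $|\zeta u-\zeta'u'|\le1/V$. For given $u'$, this confines $\theta'$ to an interval of length $O(1/Q)$. Taking determinants with $u'$ gives $|\zeta\det(u,u')|\ll U/V$. Thus
\begin{equation}\label{det}
r\mid\det(u,u'),\qquad|\det(u,u')|\ll U^2/D.
\end{equation}

We claim that the sum of $b(u')$ over the $u'$ satisfying \eqref{det} is $\ll Y(rD)^{-\delta}$. Let $y$ be counted by such a $b(u')$. The line through $(y,1)$ makes an angle $O(Y/U^2+1/D)=O(1/D)$ with $\R u$, so $y$ lies in a fixed interval of length $O(1/D)$. Put $V'=U/(Yr)^{1/2}\ge D^{1/2}$. The cylinders $g(F)$ with $g\in\GG(V')$ that meet this interval have total mass $\ll D^{-\delta}$.

In one such cylinder write $y=g(y')$ and $u'=gz$. By \eqref{subst},
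\[
|z|\asymp(Yr)^{1/2},\qquad|z_2y'-z_1|\ll(Y/r)^{1/2}.
\]
For each $z$, the admissible $y'$ thus have mass $\ll r^{-\delta}$. By \eqref{det}, the vectors $z$ lie in a fixed sublattice of $\Z^2$ of index $r$. They are primitive, so any two of them that do not agree up to sign form with the origin a triangle of area at least $r/2$. Ordering them by angle and comparing areas, we see that there are $O(1+Y)=O(Y)$ of them. This proves the claim.

Therefore $\Lambda\ll YR^{-\delta}/Q$. Since $Y^2/Q=Q\rho^2$, \eqref{bil} yields
\begin{equation}\label{mid}
\int_{\MM(2R)\setminus\MM(R)}|S^*|^2\ll Q\rho^2R^{4-5\delta}.
\end{equation}

\emph{Step 3: minor arcs.} Take $Z=\T\setminus\MM(L_1)$ and $U^2=cL_1$, with $c$ a small constant. For large $H$ we have $U^2\ge Y$, and $U/V=U^2/Q$ is small. A collision implies
\[
\|\theta\det(u,u')\|\ll U^2/Q,\qquad|\det(u,u')|\ll U^2.
\]
Since $\theta\notin\MM(L_1)$, the determinant vanishes, so $u'=\pm u$. Then $(\theta\mp\theta')u$ is within $1/V$ of some $n\in\Z^2$. We have $|\det(n,u)|\ll U/V$, so $n\in\Z u$ and $\|\theta\mp\theta'\|\ll1/Q$. By \eqref{b} and \eqref{bil},
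\begin{equation}\label{top}
\int_Z|S^*|^2\ll V^{2-2\delta}\,\frac YQ\Big(\frac Y{U^2}\Big)^\delta=Q\rho^2\,\frac{H^{1-\delta}}{U^2}\asymp Q\rho^2L_1^{4-5\delta}.
\end{equation}

Finally, $|S^*|\ll Y$ by \eqref{count}, so $\MM(1)$ contributes $O(Q\rho^2)$. As $5\delta-4\ge4/5$, the lemma follows from \eqref{top} and from \eqref{mid} with $R=2^i\max(1,L)$, $i\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{var}]
Since $Q\le H$, we may assume that $H$ is large. Let $\mu_J=\mu|_J$. The quantity to be estimated is $\sum_{q\sim Q}|E(q)|^2$, where
\[
E(q)=\rho\sum_{n\ne0}\widehat\phi(n\rho)\,\widehat{\mu_J}(-nq).
\]

Suppose first that $Y\ge H^{1/6}$. By \eqref{LS}, $\sum_{|m|\le T}|\widehat{\mu_J}(m)|^2\ll T^{1-\delta}$ for $T\ge1$. The Cauchy--Schwarz inequality and the divisor bound give
\[
\sum_{q\sim Q}|E(q)|^2\ll\rho\sum_{m\ne0}\frac{|m|^{1/20}\,|\widehat{\mu_J}(m)|^2}{(1+|m|/H)^2}\ll\rho H^{1/12}\le Q\rho^2Y^{-1/2}.
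\]

Now suppose that $Y<H^{1/6}$, and put $L=Y^{1/4}$. Write $\sum_q\omega(q/Q)E(q)e(q\theta)=S(\theta)-S_0(\theta)$, where
\[
S(\theta)=\sum_{h\ge1}S^*_{Q/h,\rho/h}(h\theta),\qquad S_0(\theta)=\rho\,\mu(J)\widehat\phi(0)\sum_q\omega(q/Q)e(q\theta).
\]
By Parseval's identity it suffices to bound $\int_\T|S-S_0|^2$.

If $\theta\notin\MM_Q(L)$, then $h\theta\notin\MM_{Q/h}(L/h)$. Dividing $Q$ and $\rho$ by $h$ preserves $H$ and decreases $Y$. So by Lemma \ref{minor}, the $L^2$ norm of $S$ outside $\MM(L)$ is
\[
\ll\sum_{h\ge1}(Q\rho^2h^{-3})^{1/2}(h/L)^{2/5}\ll(Q\rho^2Y^{-1/5})^{1/2}.
\]
The same bound holds for $S_0$, because $|S_0(\theta)|\ll\rho/\|\theta\|$.

For $\theta\in\MM(L)$ we use Poisson summation:
\[
S(\theta)-S_0(\theta)=Y\int_J\sum_{n\ne0}\sum_{l\in\Z}\widehat\phi(n\rho)\,\widehat\omega\big(Q(l-\theta-nx)\big)\,d\mu(x).
\]
Fix $x\in F$ and $T\ge1$. By \eqref{count}, applied to differences, there are $O(T^2)$ terms with $|n|\rho\le T$ and $Q|l-\theta-nx|\le T$. Suppose there is at least one, and choose $r\le L$ with $\|r\theta\|\le L/Q$. Then
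\[
\frac\rho{LT}\le\frac1{r|n|}\ll\|rnx\|\le\frac{2LT}Q,
\]
so $T\gg Y^{1/4}$. The rapid decay of $\widehat\phi$ and $\widehat\omega$ now gives $|S-S_0|\ll1$ on $\MM(L)$. This set has measure $\ll L^2/Q=Q\rho^2Y^{-3/2}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}: the divergence case}

The slicing argument of \cite{BV,HS} is not available, since no coordinate is well approximable by itself. We construct a measure instead. The first lemma limits the clustering of solutions.

\begin{lemma}\label{pair}
Let $A\ge1$ and $0<\rho,r\le1$. If $q,q'\sim Q$ and $\gcd(q,q')\le AQ^2r$, then
\[
(\mu\times\mu)\{(x,x'):|x-x'|\le r,\ \|qx\|\le\rho,\ \|q'x'\|\le\rho\}\ll_A r^\delta\rho^{2\delta}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$. Put $\epsilon=\max(\rho,Qr)$ and $c=1/(40A)$. If $\rho>c$ the bound is trivial. If $Qr>c$, it follows by applying \eqref{smooth} to $x'$ in the $O(1)$ cylinders of diameter $\asymp r$ near $x$, and then to $x$ in $F$.

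So let $\epsilon\le c$, and let $P$ be the set of nearest integers to $qx$ for the pairs $(x,x')$ in question. Each $p\in P$ satisfies $\|pq'/q\|\le5\epsilon$, and there is $x_p\in F$ within $\epsilon/Q$ of $p/q$.

The reduced denominator of $q'/q$ is at least $1/(A\epsilon)>c/\epsilon$. Let $m$ be the largest denominator of a convergent to $q'/q$ with $m\le c/\epsilon$. Then $\Delta=q\|mq'/q\|$ is a positive integer and $\Delta\ll Q\epsilon$. Also $\|tq'/q\|\ge1/(2m)>10\epsilon$ for integers $0<t<m$. Hence distinct elements of $P$ differ by at least $m$, and the balls $B(x_p,m/(8Q))$ are disjoint.

Since $\|\Delta p/q\|=\|mpq'/q\|\le5m\epsilon$, we have $\|\Delta x\|\ll m\epsilon$ on these balls. Their total mass is therefore $\ll(m\epsilon)^\delta$, and so $\#P\ll(Q\epsilon)^\delta$. Each $p$ accounts for pairs of mass $\ll(\rho/Q)^\delta\min(r,\rho/Q)^\delta$. The lemma follows because $\epsilon\min(r,\rho/Q)=\rho r$.
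\end{proof}

Assume from now on that the series in Theorem \ref{main} diverges. Then $\WW^d_\psi\cap F^d=F^d\cap\bigcap_nG_n$, where $G_n$ is the open set of $\xx\in\R^d$ such that $\prod\|qx_i\|<\psi(q)$ for some $q\ge n$. An \emph{$\ell$-cube} is a product of $d$ cylinders $g_i(F)$ with $g_i\in\GG(\ell^{-1/2})$.

\begin{lemma}\label{local}
Let $n\ge1$, $0<\ell\le1$, and let $\CC$ be an $\ell$-cube. There is a probability measure $m_\CC$ with bounded density with respect to $\mu^d$ and with support in $\CC\cap G_n$, such that
\[
\mu^d(\CC)\,m_\CC(B(\xx,r))\ll\ell^{\kappa/4}f(r)\qquad(\xx\in\R^d,\ 0<r\le\ell).
\]
The implied constant does not depend on $n$, $\ell$ or $\CC$.
\end{lemma}

\begin{proof}
\emph{Step 1: the measures $\nu_Q$.} For dyadic $Q\ge2$ put
\[
\Pi_Q=\min\big(Q\psi(2Q)\log^{k-1}Q,\ W_Q^{-1}\big),\qquad\psi_Q=\frac{\Pi_Q}{Q\log^{k-1}Q}\le\psi(2Q).
\]
Then $\sum W_Q\Pi_Q=\infty$. We keep only those $Q$ with $W_Q\Pi_Q\ge\log^{-2}Q$. The sum still diverges, and now $\Pi_Q=Q^{-2\kappa+o(1)}$.

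We have $j-1<\kappa/\delta<2\kappa<d-1$, so $\beta=(1+2\kappa-j)/k$ lies in $(0,1)$. Put $\gamma=1/(30d)$ and fix
\[
0<\eta<\min\Big(\beta,\ 1-\beta,\ \frac{s-k\delta}2,\ \frac{\gamma\kappa}{10d+20}\Big).
\]
Let $K$ be large in terms of $\CC$, and let $Q\ge n$ be large in terms of $K$ and $\CC$. Let $R_Q$ be the set of tuples $(\rho_1,\ldots,\rho_d)$ such that
\begin{itemize}
\item $\rho_1=\cdots=\rho_j=K/Q$;
\item $\rho_{j+1},\ldots,\rho_d$ are dyadic and lie in $[Q^{-\beta-\eta},Q^{-\beta+\eta}]$;
\item $\psi_Q/4<\rho_1\cdots\rho_d\le\psi_Q/2$.
\end{itemize}
Since $\psi_Q=Q^{-j-k\beta+o(1)}$, we have $\#R_Q\asymp\log^{k-1}Q$. Thus $\sum_{R_Q}Q\rho_1\cdots\rho_d\asymp\Pi_Q$.

Take $\phi\ge0$ with integral $1$ and support in $\{\frac12<|t|<1\}$. Let $\nu_Q$ be the measure whose density with respect to $\mu^d$ is
\[
N_Q(\xx)=1_\CC(\xx)\sum_{R_Q}\ \sum_{q\sim Q}\ \prod_{i=1}^d\Phi_{\rho_i}(qx_i).
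\]
Its support lies in $\CC\cap G_n$. Write $\CC=J_1\times\cdots\times J_d$ and fix a tuple in $R_Q$. As $Q\rho_i\ge K$, Lemma \ref{var} shows that at least half of the $q\sim Q$ satisfy $\int_{J_i}\Phi_{\rho_i}(qx)\,d\mu\ge\rho_i\mu(J_i)/2$ for all $i$. Hence
\begin{equation}\label{mass}
\nu_Q(\CC)\gg\Pi_Q\,\mu^d(\CC).
\end{equation}

\emph{Step 2: large balls.} We show that, with a constant independent of $K$,
\begin{equation}\label{large}
\nu_Q(B(\xx,r))\ll\Pi_Q\,r^{d\delta-\kappa/2}\qquad(Q^{-\gamma}\le r\le1).
\end{equation}
The ball meets $O(1)$ of the $r$-cubes. So it suffices to prove, for each $r$-cube $I_1\times\cdots\times I_d$ and each tuple in $R_Q$, that
\begin{equation}\label{goal}
\sum_{q\sim Q}\prod_iw_{I_i}(q,\rho_i)\ll Qr^{-\kappa/2}.
\end{equation}

Put $\rho_1^*=\rho_1$ and $\rho_i^*=\max(\rho_i,r^{-15d}/Q)$ for $i\ge2$. If $\rho_i^*\ne\rho_i$, then $\rho_i<Q^{-1/2}$. Since $\rho_2\cdots\rho_d=Q^{-2\kappa+o(1)}$, this happens for at most $5\kappa$ indices. By \eqref{smooth} and \eqref{delta}, replacing $\rho_i$ by $\rho_i^*$ costs a factor $O(r^{-1/10})$ for each of them. It remains to bound the sum in \eqref{goal}, with $\rho_i^*$ in place of $\rho_i$, by $O(Q)$.

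Let $\mathcal B$ be the set of $q\sim Q$ with $w_{I_i}(q,\rho_i^*)>C_0$ for some $i\ge2$. The other $q$ contribute $\ll\sum_qw_{I_1}(q,\rho_1)\ll Q$, by \eqref{count}. By \eqref{tail}, $\#\mathcal B\ll Qr^{3d-2}$. Also $w_{I_i}\ll r^{-1}w$. By the Cauchy--Schwarz and H\"older inequalities and \eqref{moment}, the contribution of $\mathcal B$ is $\ll Qr^{-d}r^{(3d-2)/2}\le Q$. This proves \eqref{large}.

\emph{Step 3: small balls.} Put $\bar\rho_i=K/Q$ for $i\le j$ and $\bar\rho_i=Q^{-\beta+\eta}$ for $i>j$. Let
\[
A_q=\{\xx\in F^d:\|qx_i\|\le\bar\rho_i\text{ for all }i\}.
\]
By the choice of $\supp\phi$, at most one tuple contributes to $N_Q(\xx)$ for each $q$. With \eqref{count}, this gives $N_Q\ll\sum_{q\sim Q}1_{A_q}\ll_K1$. So by (I),
\begin{equation}\label{tiny}
W_Q\,\nu_Q(B(\xx,r))\ll_KW_Qr^{d\delta}\ll f(r)(rQ^2)^\eta\qquad(r\le Q^{-2}).
\end{equation}

Now let $r\in[Q^{-2},1]$ be dyadic. Call $q,q'\sim Q$ \emph{resonant} if $\gcd(q,q')>12KQ^2r$. This can happen only when $r<1/Q$. Suppose that $\xx\in A_q$, $\xx'\in A_{q'}$ and $|\xx-\xx'|\le r$ for a resonant pair. The fractions $p/q$ and $p'/q'$ approximating $x_1$ and $x_1'$ differ by at most $3Kr<\gcd(q,q')/(qq')$, so they are equal. Their reduced denominator is $\gg_KQ$, because $x_1\in F$. Given $\xx$ and $q$, this leaves $O_K(1)$ choices of $q'$. For each of them $\mu^d(A_{q'}\cap B(\xx,r))\ll_KQ^{-2j\delta}r^{k\delta}$. Hence, whenever $N_Q(\xx)>0$,
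\begin{equation}\label{split}
\nu_Q(B(\xx,r))\ll_KQ^{-2j\delta}r^{k\delta}+D_r(\xx),
\end{equation}
where
\[
D_r(\xx)=\sum_{q,q'\text{ not resonant}}1_{A_q}(\xx)\,\mu^d(A_{q'}\cap B(\xx,r)).
\]

The integral of each term of $D_r$ is a product over the coordinates. Apply Lemma \ref{pair} in the coordinates $i\ge2$. The factors with $i=1$ sum to $O_K(r^\delta)$ by \eqref{count}. Therefore
\[
\int D_r\,d\mu^d\ll_Kr^{d\delta}(\bar\rho_2\cdots\bar\rho_d)^{2\delta}\ll_Kr^{d\delta}Q^{-4\kappa\delta+2d\eta}.
\]
Let $\nu_Q'$ be the restriction of $\nu_Q$ to the set of $\xx$ such that $N_Q(\xx)>0$ and
\[
D_r(\xx)\le r^{d\delta}Q^{2\kappa-4\kappa\delta+(2d+1)\eta}\quad\text{for all dyadic }r\in[Q^{-2},1].
\]
By Markov's inequality and $N_Q\ll_K1$, the mass removed is $\ll_KQ^{-2\kappa-\eta}\log Q=o(\Pi_Q)$. So \eqref{mass} holds for $\nu_Q'$ as well.

Let $B$ be any ball of radius $r\in[Q^{-2},Q^{-\gamma}]$. If it meets the retained set, it lies in a ball of dyadic radius $\asymp r$ centred in that set. By \eqref{split} and (I),
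\[
\frac{W_Q\,\nu_Q'(B)}{f(r)}\ll_K(rQ^2)^{k\delta-s+\eta}+r^{\kappa-\eta}Q^{4\kappa(1-\delta)+(2d+2)\eta}.
\]
Condition \eqref{delta} gives $4(1-\delta)\le4\gamma/5$. So, by the choice of $\eta$,
\begin{equation}\label{small}
W_Q\,\nu_Q'(B)\ll_Kf(r)\big((rQ^2)^{-\eta}+Q^{-\eta}\big).
\end{equation}

\emph{Step 4: summing over $Q$.} Let $\nu=\sum W_Q\nu_Q'$ and $\Sigma=\sum W_Q\Pi_Q$, both taken over a finite set of admissible $Q$. By \eqref{mass}, $\nu(\CC)\gg\Sigma\,\mu^d(\CC)$. For fixed $r\le1$, the bounds \eqref{tiny} and \eqref{small} sum over the relevant dyadic $Q$ to $O_K(f(r))$. In \eqref{large} we have $r^{d\delta-\kappa/2}\ll r^{\kappa/4}f(r)$. Thus
\[
\nu(B(\xx,r))\ll\big(O_K(1)+\Sigma\,r^{\kappa/4}\big)f(r).
\]
By divergence we can make $\Sigma$ so large that the first term is at most $\Sigma\,\ell^{\kappa/4}$. Then $m_\CC=\nu/\nu(\CC)$ has the required properties.
\end{proof}

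\begin{proof}[Proof of the divergence case]
We construct probability measures $\sigma_n$ with $\supp\sigma_n\subset G_n$ and $\sigma_n\le B_n\mu^d$ for some constants $B_n$. Lemma \ref{local} with $\CC=F^d$ provides $\sigma_1$. Put $r_0=\ell_0=1/2$.

Given $\sigma_n$, choose $r_n\le r_{n-1}/2$ such that $B_nr^{d\delta}\le2^{-n}f(r)$ for $r\le2r_n$. Then choose $\ell_n\le\min(r_n,\ell_{n-1})/2$ so small that $B_n\ell_n^{\kappa/4}\le2^{-n}$ and the closed $2\ell_n$-neighbourhood of $\supp\sigma_n$ lies in $G_n$. Put
\[
\sigma_{n+1}=\sum_{\CC}\sigma_n(\CC)\,m_\CC,
\]
where $\CC$ runs over the $\ell_n$-cubes and $m_\CC$ is supported in $\CC\cap G_{n+1}$. Then
\begin{equation}\label{stage}
\sigma_{n+1}(B(\xx,r))\ll2^{-n}f(r)\qquad(r\le2r_n).
\end{equation}
For $r\le\ell_n$ this follows from Lemma \ref{local}, as the ball meets $O(1)$ cubes. For $r>\ell_n$ the left side is at most $\sigma_n(B(\xx,2r))\ll B_nr^{d\delta}$.

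The $n$th step moves mass by at most $\ell_n$. So $\sigma_n$ converges weakly to a probability measure $\sigma$, which is obtained from $\sigma_n$ by moving mass by at most $2\ell_n$. In particular $\supp\sigma\subset\WW^d_\psi\cap F^d$. For $r_{n+1}\le r\le r_n$, \eqref{stage} gives
\[
\sigma(B(\xx,r))\le\sigma_{n+1}(B(\xx,2r))\ll2^{-n}f(r).
\]
Thus $\sigma(B(\xx,r))/f(r)\to0$ as $r\to0$, uniformly in $\xx$. The mass distribution principle gives $\HH^f(\WW^d_\psi\cap F^d)=\infty$.
\end{proof}

\section{Remarks on rational points near $F^d$}

Lemma \ref{var} also determines the number of rational points near $F^d$, with an arbitrary distance in each coordinate. For $Q\in\N$ let
\[
N(Q;\rho_1,\ldots,\rho_d)=\#\{(\mathbf p,q)\in\Z^d\times\N:q\sim Q,\ \dist(p_i/q,F)\le\rho_i/q\text{ for all }i\}.
\]
This number is zero if some $\rho_i$ is below a small constant multiple of $1/Q$. The range in the next theorem is therefore optimal up to a constant.

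\begin{theorem}
There is $K_0=K_0(d,M)$ such that, whenever $K_0/Q\le\rho_i\le1$ for all $i$,
\[
N(Q;\rho_1,\ldots,\rho_d)\asymp Q^{1+d\delta}(\rho_1\cdots\rho_d)^{1-\delta}.
\]
\end{theorem}

\begin{proof}
By the regularity of $\mu$, the number of $p$ with $\dist(p/q,F)\le\rho/q$ lies between constant multiples of $Q^\delta\rho^{1-\delta}w(q,\rho)$ and $Q^\delta\rho^{1-\delta}w(q,2\rho)$. The upper bound now follows from \eqref{moment} and H\"older's inequality. For the lower bound, apply Lemma \ref{var} with a non-zero $\phi$ such that $0\le\phi\le1_{[-1/2,1/2]}$. If $K_0$ is large, then at least half of the $q\sim Q$ satisfy $w(q,\rho_i)\gg1$ for all $i$.
\end{proof}

\section{Final comments and open problems}

Theorem \ref{main} measures the badly approximable points that satisfy Littlewood's inequality with a power to spare. It does not decide the conjecture itself, and it leaves three metric questions open.

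First, the constant in \eqref{delta} has not been optimised. The circle method above gives a saving as soon as $\delta>4/5$, but the moment bound and the divergence proof use more.

\begin{problem}
Does Theorem \ref{main} hold for $d=2$ and every $M\ge2$?
\end{problem}

Second, the convergence proof remains valid when $s=k\delta$, whereas Step 3 of Lemma \ref{local} needs $s>k\delta$.

\begin{problem}
Does the divergence case hold for $f(r)=r^s$ at the values $s\in\delta\Z$ omitted from \textup{(II)}?
\end{problem}

Finally, we have treated only homogeneous approximation. The scale $q^{-2}$ in our series comes from the inequality $\|qx\|\gg1/q$ on $F$, which has no counterpart for $\|qx-\theta\|$ in general.

\begin{problem}
Find the inhomogeneous analogue of Theorem \ref{main}, and determine how it depends on the shift.
\end{problem}

\end{document}
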